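\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, amsthm, fullpage, hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{question}[thm]{Question}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\trop}{trop}

\begin{document}

\title{Non-integral Dynamical Degrees of Lattice Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The dynamical degree of a lattice equation measures how fast its solution grows in degree as a function of the initial values. Viallet conjectured in 2006 that this number is always an algebraic integer. We disprove the conjecture for scalar multi-affine equations in every lattice dimension $D\geq 2$. The quad equation $u_{00}u_{10}u_{11}=u_{10}u_{01}+u_{00}$ has a dynamical degree that is algebraic of degree $6$ but not integral, and for each $D\geq 3$ we give a multi-affine equation with transcendental dynamical degree. We also give an invertible quad equation whose dynamical degree is transcendental, although those of its periodic reductions along the initial staircase are algebraic integers.
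\end{abstract}

\maketitle

\section{Introduction}

\begin{defn}[cf.\ \cite{V06}] \label{def_eq}
Let $D\geq 2$, let $E=\{0,1\}^D\smallsetminus\{0\}$, and let $\one=(1,\ldots,1)$. A \emph{lattice equation} on $\Z^D$ is a relation
\begin{equation} \label{eq_lattice}
u_t=F(u_{t-e}:e\in E) \qquad (t\in\Z^D),
\end{equation}
where $F\in\C(y_e:e\in E)$ is a rational function. It is \emph{invertible} if $F$ has degree $1$ in $y_\one$. It is \emph{multi-affine} if it can be written as $Q=0$, where $Q$ is an irreducible polynomial of degree $1$ in the value at each of the $2^D$ corners of a unit cell. Multi-affine equations can be solved rationally for every corner, so they are invertible. When $D=2$, we call \eqref{eq_lattice} a \emph{quad equation}.
\end{defn}

We usually display an equation at $t=\one$. For instance, the lattice potential KdV equation $(u_{00}-u_{11})(u_{10}-u_{01})=1$ is a multi-affine quad equation. Tremblay-Grammaticos-Ramani proposed to recognize integrable equations such as this one by the slow growth of their degrees \cite{TGR}. Viallet made the proposal into a numerical invariant, extending the algebraic entropy of maps \cite{BV}.

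\begin{defn}[\cite{V06}] \label{def_dd}
The \emph{level} of $t\in\Z^D$ is $|t|=t_1+\cdots+t_D$. Given an invertible lattice equation, take the values $u_r$ with $-D\leq |r|\leq -1$ to be independent variables. For $D=2$, these are the usual staircase initial data. Each $u_t$ of level $n\geq 0$ is then a rational function of finitely many of these variables. Write it in lowest terms, and let $d_n$ be the larger of the total degrees of its numerator and denominator. The \emph{dynamical degree} of the equation is
\[
\lambda=\lim_{n\to\infty} d_n^{1/n},
\]
and its \emph{algebraic entropy} is $\log\lambda$.
\end{defn}

In practice, one computes a few terms of $(d_n)$, fits a rational generating function, and reads off $\lambda$ from its denominator. This procedure has an excellent record. Hietarinta-Viallet applied it to $80$ quad equations, in four directions each, and found a rational fit every time \cite{HV}. It remains in use for more general lattice systems \cite{GK,Gub}. A rational generating function forces $\lambda$ to be an algebraic integer, and Viallet predicted that integrality holds in general.

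\begin{conj}[\cite{V06}] \label{conj_viallet}
The dynamical degree of a multi-affine lattice equation is an algebraic integer.
\end{conj}

The corresponding predictions for maps are known to fail. Hasselblatt-Propp found monomial maps whose degrees satisfy no linear recurrence \cite{HP}. Bell-Diller-Jonsson constructed a rational self-map of $\PP^2$ with transcendental dynamical degree \cite{BDJ}, and Bell-Diller-Jonsson-Krieger gave birational examples on $\PP^N$ for $N\geq 3$ \cite{BDJK}. These results do not decide Conjecture \ref{conj_viallet}. Running such a map at every site gives a vector-valued lattice system, whereas the conjecture concerns a single field and a relation of degree $1$ in each variable. For $D=2$, the whole class has just $15$ parameters. To our knowledge, no counterexample was known for any $D$.

We show that the conjecture fails already for a quad equation with three terms.

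\begin{thm} \label{thm_quad}
The dynamical degree of the multi-affine quad equation
\begin{equation} \label{eq_quad}
u_{11}=\frac{u_{01}}{u_{00}}+\frac{1}{u_{10}}
\end{equation}
is the largest real root $\lambda\approx 2.312$ of
\[
2\lambda^6-5\lambda^5-\lambda^4+3\lambda^3+2\lambda^2+2\lambda+1.
\]
This polynomial is irreducible over $\Q$, so $\lambda$ is not an algebraic integer.
\end{thm}

In higher dimensions, even algebraicity fails. For $|z|<1$, let
\[
\Theta(z)=\prod_{k\geq 0}\bigl(1+2z^{2^k}\bigr).
\]

\begin{thm} \label{thm_cube}
For every $D\geq 3$, there is a multi-affine lattice equation on $\Z^D$, with integer coefficients, whose dynamical degree is transcendental. For $D=3$, we may take
\begin{equation} \label{eq_cube}
u_{111}=u_{110}+\frac{u_{010}}{u_{101}}+\frac{u_{100}}{u_{011}}+\frac{1}{u_{000}u_{001}u_{101}u_{011}}.
\end{equation}
Its dynamical degree is $1/z_0\approx 3.23$, where $z_0$ is the unique solution of $\Theta(z^2)=1+z-z^2$ in $(0,1)$.
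\end{thm}

We do not know whether a multi-affine quad equation can have transcendental dynamical degree. An invertible one can, and the following example also shows that transcendence can arise from the infinite extent of the initial data. Imposing the condition $u_{t+(N,-N)}=u_t$ on an invertible quad equation gives a birational self-map of $\C^{2N}$, which advances the staircase by one level. We call it the \emph{$N$-periodic reduction}.

\begin{thm} \label{thm_sier}
The dynamical degree $\lambda\approx 3.16$ of the invertible quad equation
\begin{equation} \label{eq_sier}
u_{11}=\frac{u_{01}}{u_{10}}+\frac{u_{10}}{u_{01}}+\frac{1}{u_{00}u_{10}u_{01}}
\end{equation}
satisfies $\Theta(1/\lambda)=2$ and is transcendental. For each $N\geq 2$, the dynamical degree $\lambda_N$ of its $N$-periodic reduction is an algebraic integer, and $\lambda_N\to\lambda$ as $N\to\infty$.
\end{thm}

Consequently, fitting a rational generating function cannot give the exact entropy of these equations, however many degrees are computed.

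\begin{cor} \label{cor_rec}
The degree sequence of \eqref{eq_quad} satisfies no linear recurrence with constant coefficients. The degree sequences of the equations in Theorems \ref{thm_cube} and \ref{thm_sier} satisfy no linear recurrence with polynomial coefficients.
\end{cor}

The three theorems have a common proof strategy. Each site of the lattice contributes at most one new irreducible factor to the solution. The exponents with which this factor reappears at later sites form a fixed array, the \emph{basic pattern}, which obeys the tropicalization of the equation. Balancing zeros against poles then shows that $1/\lambda$ solves $A(z)=1$, where $A$ is the generating function of the level sums of the pattern (Theorem \ref{thm_renewal}). Because the pattern spreads through an infinite lattice, $A$ need not be rational. For \eqref{eq_quad}, it involves the Catalan numbers. For the other equations, the pattern is built from Pascal's triangle modulo $2$, and a theorem of Mahler applies.

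Several ingredients come from earlier work. Computing degrees by counting preimages along singularity patterns is Halburd's method \cite{Hal}. Mase gave a rigorous version for a class of quad equations \cite{Mase}, and we borrow the term ``basic pattern'' from that paper. Factorizations of iterates were used to compute entropies in \cite{KMT,V15}; see also \cite{RT} for lattice equations. Tropical recurrences for exponents are familiar from cluster maps \cite{FH}, and Sierpi\'nski patterns are known to occur in max-plus systems \cite{MM}. The dynamical degree in \cite{BDJ} is likewise obtained from an equation $A(1/\lambda)=1$, with coefficients that come from a monomial map. Our degree count is proved from scratch, in all dimensions at once.

\subsection*{Outline}
Section \ref{sect_prelim} collects facts about tropicalization and the function $\Theta$.

Section \ref{sect_deg} expresses the dynamical degree in terms of the basic pattern.

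Section \ref{sect_quad} treats \eqref{eq_quad} and proves Theorem \ref{thm_quad}.

Section \ref{sect_trans} proves Theorem \ref{thm_sier}, then Theorem \ref{thm_cube} in the more precise form of Theorem \ref{thm_cube_body}, and finally Corollary \ref{cor_rec}.

\section{Preliminaries} \label{sect_prelim}

We write $\N=\{0,1,2,\ldots\}$, and $e_1,\ldots,e_D$ for the standard basis of $\Z^D$.

\subsection{Tropicalization}

Let $F$ be a Laurent polynomial in $(y_e)_{e\in E}$ with positive coefficients. Its \emph{tropicalization} is
\[
F^{\trop}(Y_e:e\in E)=\max_m\sum_{e\in E} m_eY_e,
\]
where $m$ runs over the exponent vectors of the monomials of $F$. An integer-valued function $W$ satisfies the \emph{tropical equation} at $t$ if
\begin{equation} \label{eq_trop}
W(t)=F^{\trop}(W(t-e):e\in E).
\end{equation}

A rational function of independent variables $x_i$ is \emph{subtraction-free} if it is a quotient of two nonzero polynomials with nonnegative coefficients. Sums, products and quotients of such functions are subtraction-free. The \emph{signed degree} of a rational function is the total degree of its numerator minus that of its denominator.

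\begin{lemma} \label{lem_trop}
Let $\nu$ be either the signed degree or $-\ord_{x_i}$ for some $i$. If the functions $g_e$ are subtraction-free, then
\[
\nu\bigl(F(g_e:e\in E)\bigr)=F^{\trop}(\nu(g_e):e\in E).
\]
\end{lemma}

\begin{proof}
We have $\nu(gh)=\nu(g)+\nu(h)$. No monomial cancels in a sum of polynomials with nonnegative coefficients. Passing to a common denominator therefore gives $\nu(g+h)=\max(\nu(g),\nu(h))$ for subtraction-free $g$ and $h$.
\end{proof}

\subsection{Pascal's triangle modulo $2$}

For $(i,j)\in\N^2$, let $\chi(i,j)\in\{0,1\}$ be the residue of $\binom{i+j}{i}$ modulo $2$. Extend $\chi$ by zero to $\Z^2$. Pascal's rule says that
\begin{equation} \label{eq_xor}
\chi(i,j)=|\chi(i-1,j)-\chi(i,j-1)| \qquad\text{for } (i,j)\neq(0,0).
\end{equation}
Modulo $2$, the polynomial $(1+x)^n$ is the product of the $1+x^{2^k}$ over the powers $2^k$ in the binary expansion of $n$. If there are $\ell$ such powers, it has $2^\ell$ odd coefficients. Hence
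\begin{equation} \label{eq_theta}
\sum_{i,j}\chi(i,j)z^{i+j}=\Theta(z).
\end{equation}

We use the following case of Mahler's theorem.

\begin{thm}[{\cite{Mah}; see \cite[Theorem 1.2]{Nis}}] \label{thm_mahler}
Let $f\in\Q[[z]]$ converge for $|z|<1$ and be transcendental over $\Q(z)$. Suppose that $f(z^2)=f(z)/b(z)$, where $b\in\Z[z]$. If $\alpha$ is algebraic, $0<|\alpha|<1$, and $b(\alpha^{2^k})\neq 0$ for all $k\geq 0$, then $f(\alpha)$ is transcendental.
\end{thm}

\begin{cor} \label{cor_mahler}
If $\alpha\in(0,1)$ is algebraic, then $\Theta(\alpha)$ is transcendental.
\end{cor}

\begin{proof}
The function $\Theta$ is nonzero and has infinitely many zeros in the unit disc, so it is not algebraic. Apply Theorem \ref{thm_mahler} with $b(z)=1+2z$.
\end{proof}

\section{Basic patterns and dynamical degrees} \label{sect_deg}

All our examples belong to the following class.

\begin{defn}
A lattice equation is \emph{admissible} if $F=f+g/y_\one$, where $f$ is a nonzero Laurent polynomial with positive coefficients, $g$ is a Laurent monomial with coefficient $1$, and neither involves $y_\one$.

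The \emph{basic pattern} of an admissible equation is the function $U:\Z^D\to\Z$ such that $U(0)=-1$, $U(t)=0$ for all other $t$ of level at most $0$, and \eqref{eq_trop} holds at all $t$ of positive level. We set
\[
a_n=\sum_{|t|=n}U(t),\qquad A(z)=\sum_{n\geq 1}a_nz^n.
\]
\end{defn}

By induction on the level, $U$ vanishes outside $\N^D$, so the sum defining $a_n$ is finite. We fix an admissible equation for the rest of the section.

\subsection{Factoring the solution}

For $n\geq 0$, let
\[
\Sigma_n=\{t\in\Z^D: n-D\leq |t|\leq n-1\}.
\]
Thus $\Sigma_0$ carries the initial variables. Let $K=\C(u_r:r\in\Sigma_0)$, and let
\[
L_n=\C[u_t^{\pm1}:t\in\Sigma_n]\subset K.
\]
If $R$ is a unique factorization domain with fraction field $K$, a \emph{divisor of $R$} will mean a valuation of $K$ of the form $\ord_P$, where $P$ is a prime element of $R$.

\begin{lemma} \label{lem_step}
Let $n\geq 0$.
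\begin{enumerate}
\item The $u_t$ with $t\in\Sigma_n$ are algebraically independent and generate $K$. In particular, $L_n$ is a unique factorization domain.
\item For $|s|=n$, let $v_s$ be the order of vanishing along $u_s$ in the coordinates $(u_t)_{t\in\Sigma_{n+1}}$. Every divisor of $L_n$ is either a divisor of $L_{n+1}$ or one of these valuations $v_s$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assume (1) for $n$; it holds for $n=0$ by definition. Let $B$ be the Laurent polynomial ring in the $u_t$ with $t\in\Sigma_n\cap\Sigma_{n+1}$. For $|s|=n$, the equation reads
\[
u_s=f_s+g_s\,u_{s-\one}^{-1},\qquad f_s\in B,\quad g_s\in B^\times.
\]
This is an invertible affine change of variables over $B$. Hence
\[
R=B[u_{s-\one}^{-1}:|s|=n]=B[u_s:|s|=n]
\]
is a polynomial ring over $B$ in either family of generators. This proves (1) for $n+1$.

We obtain $L_n$ from $R$ by inverting the first family, so every divisor of $L_n$ is a divisor of $R$. We obtain $L_{n+1}$ by inverting the primes $u_s$, so the only divisors of $R$ that are not divisors of $L_{n+1}$ are the $v_s$. This proves (2).
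\end{proof}

For $r\in\Sigma_0$ and $|t|\geq -D$, let $U_r(t)=-\ord_{u_r}(u_t)$, and let $U_\infty(t)$ be the signed degree of $u_t$, both computed in the initial variables. We call the functions $U_r$ and $U_\infty$ the \emph{initial patterns}. By Lemma \ref{lem_trop}, they satisfy \eqref{eq_trop} at all $t$ of nonnegative level. On $\Sigma_0$, the function $U_\infty$ equals $1$, while $U_r$ equals $-1$ at $r$ and $0$ elsewhere. It follows that $U_r$ vanishes outside $r+\N^D$, and that
\begin{equation} \label{eq_top_level}
U_r(t)=U(t-r)\qquad\text{if } |r|=-1.
\end{equation}

\begin{prop} \label{prop_factor}
There are polynomials $P_s$ in the initial variables, indexed by the sites $s$ of nonnegative level, with the following properties.
\begin{enumerate}
\item Each $P_s$ is either $1$ or irreducible. The irreducible ones are coprime to each other and to the initial variables.
\item For each $t$ of nonnegative level, there is $c_t\in\C^\times$ such that
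\begin{equation} \label{eq_factor}
u_t=c_t\prod_{r\in\Sigma_0}u_r^{-U_r(t)}\prod_{|s|\geq 0}P_s^{-U(t-s)}.
\end{equation}
\item The degree $\pi_n$ of $P_s$ depends only on $n=|s|$, and $\pi_0>0$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $P$ be an irreducible polynomial that is not proportional to an initial variable. Then $v=\ord_P$ is a divisor of $L_0$. If $v$ is a divisor of every $L_n$, then $v(u_t)=0$ for all $t$, because each $u_t$ is a unit in some $L_n$.

Otherwise, let $n$ be least such that $v$ is not a divisor of $L_{n+1}$. Then $v(u_t)=0$ for $|t|<n$, and Lemma \ref{lem_step} gives $v=v_s$ for a unique $s$ of level $n$. We say that $P$ is \emph{born} at $s$. On $\Sigma_{n+1}$, the function $t\mapsto -v(u_t)$ equals $-1$ at $s$ and $0$ elsewhere. Every later $u_t$ is subtraction-free in the coordinates indexed by $\Sigma_{n+1}$. By Lemma \ref{lem_trop}, applied in those coordinates, this function satisfies \eqref{eq_trop} at all levels above $n$. Therefore
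\[
\ord_P(u_t)=-U(t-s)\qquad\text{for all } |t|\geq -D.
\]

Since $v_s$ depends only on $s$, at most one $P$ is born at $s$, up to scaling. Call it $P_s$, and put $P_s=1$ if there is none. We have now found the exponent of every irreducible polynomial in every $u_t$, which proves (1) and (2).

Translation by a vector of level $0$ permutes the initial variables and commutes with the equation, so $\deg P_s$ depends only on $|s|$. If $|t|=0$, then $u_t$ is not a monomial, while \eqref{eq_factor} expresses it as a monomial times $P_t$. So $\pi_0>0$.
\end{proof}

\subsection{Counting zeros and poles}

For $n\geq -D$, choose $t$ of level $n$ and put
\[
\phi_n=U_\infty(t)+\sum_{r\in\Sigma_0}U_r(t).
\]
This is independent of the choice of $t$, and $\phi_n=0$ for $n<0$. Taking signed degrees in \eqref{eq_factor} and using $U(0)=-1$, we obtain the renewal equation
\begin{equation} \label{eq_renewal}
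\pi_n=\phi_n+\sum_{k=1}^n a_k\pi_{n-k}\qquad(n\geq 0).
\end{equation}

\begin{thm} \label{thm_renewal}
Suppose that an admissible equation satisfies the following conditions for some $\rho\geq 1$ and $C>0$.
\begin{enumerate}
\item We have $|U_r(t)|\leq C\rho^{|t|}$ for all $r\in\Sigma_0\cup\{\infty\}$ and all $t$ of nonnegative level.
\item We have $a_1>0$, and $a_n\geq 0$ for all $n\geq 1$.
\item We have $A(z_0)=1$ for some $z_0\in(0,1/\rho)$.
\end{enumerate}
Then $d_nz_0^n$ is bounded above and below by positive constants. In particular, the dynamical degree exists and equals $1/z_0$.
\end{thm}

\begin{proof}
Let $t$ have level $n$. Only $O((n+1)^{D-1})$ of the values $U_r(t)$ are nonzero, and the same is true of the values of $U$ on level $n$. By condition (1) and \eqref{eq_top_level},
\begin{equation} \label{eq_size}
\sum_{r\in\Sigma_0\cup\{\infty\}}|U_r(t)|+\sum_{|s|=n}|U(s)|=O\bigl((n+1)^{D-1}\rho^n\bigr).
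\end{equation}
So $A(z)$ and $\Phi(z)=\sum_{n\geq 0}\phi_nz^n$ are holomorphic for $|z|<1/\rho$, and \eqref{eq_renewal} gives
\begin{equation} \label{eq_pi}
\sum_{n\geq 0}\pi_nz^n=\frac{\Phi(z)}{1-A(z)}.
\end{equation}

We have $A'(z_0)>0$, so the denominator has a simple zero at $z_0$. It has no other zero with $|z|\leq z_0$. Indeed, such a zero satisfies $\sum a_n(z_0^n-\operatorname{Re}z^n)=0$. Every term is nonnegative and $a_1>0$, so $z=z_0$.

Next we show that $\Phi(z_0)\neq 0$. Fix one exponent vector $m$ of $F$. By \eqref{eq_trop}, every initial pattern $W$ satisfies $W(t)\geq\sum_e m_eW(t-e)$ at nonnegative levels. Summing over all initial patterns gives $\phi_n\geq\sum_e m_e\phi_{n-|e|}$ for $n\geq 0$. Thus the series
\[
\Bigl(1-\sum_{e\in E}m_ez^{|e|}\Bigr)\Phi(z)
\]
has nonnegative coefficients. Its constant term is $\phi_0=\pi_0>0$, so it is positive at $z_0$.

It follows that \eqref{eq_pi} is meromorphic on a disc of radius greater than $z_0$, with a simple pole at $z_0$ and no other pole. Hence $\pi_nz_0^n$ tends to a nonzero limit, which must be positive.

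Finally, $P_t$ occurs in \eqref{eq_factor} with exponent $1$, so
\[
\pi_n\leq d_n\leq\sum_{r\in\Sigma_0}|U_r(t)|+\sum_{k=0}^n\pi_{n-k}\sum_{|s|=k}|U(s)|.
\]
The right side is $O(z_0^{-n})$, by \eqref{eq_size} and the inequality $\rho z_0<1$.
\end{proof}

\begin{remark} \label{rem_periodic}
Let $D=2$ and $N\geq 2$. The level is well defined on the group $\Z^2/\Z(N,-N)$, and the four corners of a cell remain distinct there. The definitions and proofs of this section apply unchanged with this group in place of $\Z^2$. The numbers $d_n$ are then the degrees of the coordinate functions of the iterates of the $N$-periodic reduction. The degree of a rational self-map of $\C^{2N}$, viewed on $\PP^{2N}$, lies between the maximum and the sum of the degrees of its coordinates. So Theorem \ref{thm_renewal} also computes the usual dynamical degree of the reduction.
\end{remark}

\section{A non-integral dynamical degree} \label{sect_quad}

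Equation \eqref{eq_quad} is admissible. It is multi-affine, with $Q=u_{00}u_{10}u_{11}-u_{10}u_{01}-u_{00}$. Its tropical equation is
\begin{equation} \label{eq_quad_trop}
W(i,j)=\max\bigl(W(i-1,j)-W(i-1,j-1),\ -W(i,j-1)\bigr).
\end{equation}

\subsection{The basic pattern}

Table \ref{table_pattern} shows the first values of $U$. It consists of two signed copies of Pascal's triangle, one of them doubled, which meet near the diagonal.

\begin{table}[h]
\centering
$\begin{array}{c|rrrrrrrr}
 & i=0 & 1 & 2 & 3 & 4 & 5 & 6 & 7\\ \hline
j=0 & -1 & 0 & 0 & 0 & 0 & 0 & 0 & 0\\
1 & 1 & 2 & 2 & 2 & 2 & 2 & 2 & 2\\
2 & 0 & -1 & -2 & -2 & -2 & -2 & -2 & -2\\
3 & 0 & 1 & 2 & 4 & 6 & 8 & 10 & 12\\
4 & 0 & 0 & -1 & -3 & -6 & -8 & -10 & -12\\
5 & 0 & 0 & 1 & 3 & 6 & 12 & 20 & 30\\
6 & 0 & 0 & 0 & -1 & -4 & -10 & -20 & -30
\end{array}$
\medskip
\caption{The basic pattern $U(i,j)$ of \eqref{eq_quad}.}
\label{table_pattern}
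\end{table}

For $i\geq 1$ and $n\geq 0$, let
\[
b(i,n)=\binom{i-1}{n-1},\qquad c(i,n)=\binom{i-1}{n}.
\]
For $i\leq 0$, set both equal to $0$, except that $b(0,0)=1$. Then
\begin{equation} \label{eq_bc}
b(i,n+1)=c(i,n)=b(i-1,n)+c(i-1,n).
\end{equation}
For $i\geq 0$, we have $b+c=\binom in$ and $i(b-c)=(2n-i)\binom in$. Therefore
\begin{equation} \label{eq_compare}
b(i,n)\geq c(i,n)\ \text{ if } i\leq 2n,\qquad b(i,n)\leq c(i,n)\ \text{ if } i\geq\max(2n,1).
\end{equation}

\begin{lemma} \label{lem_quad_pattern}
For $n\geq 0$, writing $b=b(i,n)$ and $c=c(i,n)$, we have
\[
U(i,2n)=-b-\min(b,c),\qquad U(i,2n+1)=c+\max(b,c).
\]
\end{lemma}

\begin{proof}
Define $W$ by these formulas, and by zero for $j<0$. It vanishes outside $\N^2$, and $W(0,0)=-1$. We check \eqref{eq_quad_trop} at each nonzero $(i,j)\in\N^2$. If $j=0$, both sides are $0$.

Suppose that $j=2n+1$. By \eqref{eq_bc},
\[
W(i-1,2n+1)-W(i-1,2n)=2b(i-1,n)+2c(i-1,n)=2c.
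\]
So the right side of \eqref{eq_quad_trop} is $\max(2c,\,b+\min(b,c))$. This equals $b+c$ if $b\geq c$, and $2c$ if $b\leq c$, as required.

Suppose that $j=2n+2$. Put
\[
\alpha=b(i-1,n),\qquad \beta=c(i-1,n)=b(i-1,n+1),\qquad \gamma=c(i-1,n+1).
\]
Then $b(i,n+1)=c(i,n)=\alpha+\beta$ and $c(i,n+1)=\beta+\gamma$. After changing signs, \eqref{eq_quad_trop} becomes
\[
\alpha+2\beta+\min(\alpha,\gamma)=\min(X,Y),
\]
where
\[
X=2\beta+\max(\alpha,\beta)+\min(\beta,\gamma),\qquad Y=\alpha+\beta+\max(b(i,n),\alpha+\beta).
\]
If $i\leq 2n+1$, then $\alpha\geq\beta\geq\gamma$ by \eqref{eq_compare}. So $X=\alpha+2\beta+\gamma\leq 2\alpha+2\beta\leq Y$, and both sides equal $X$. If $i\geq 2n+2$, then \eqref{eq_compare} at $(i-1,n)$, $(i,n+1)$ and $(i,n)$ gives, respectively, $\alpha\leq\beta$, $\alpha\leq\gamma$ and $Y=2\alpha+2\beta$. So $X\geq Y$, and both sides equal $Y$.
\end{proof}

Let $\operatorname{Cat}(x)=1+x+2x^2+\cdots$ be the generating function of the Catalan numbers, and set
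\[
\zeta=z^3\operatorname{Cat}(z^4),\qquad M=\frac{1}{1-\zeta},\qquad S=\frac{1}{1-z-z^3}.
\]
The identity $\operatorname{Cat}(x)=1+x\operatorname{Cat}(x)^2$ gives
\begin{equation} \label{eq_zeta}
\zeta=z^3+z\zeta^2.
\end{equation}

\begin{lemma} \label{lem_quad_series}
For equation \eqref{eq_quad}, we have
\begin{align}
A(z)&=1-2(1-z-z^2)S+(1+z)M \label{eq_A1}\\
&=z+2z^2+2z^5S+(1+z)(M-1). \label{eq_A2}
\end{align}
\end{lemma}

\begin{proof}
Let $\mu=\max(b-c,0)$. Lemma \ref{lem_quad_pattern} says that $U(i,2n)=-2b+\mu$ and $U(i,2n+1)=2c+\mu$. Hence
\[
A(z)-1=\sum_{i,n\geq 0}\bigl(-2b+2zc+(1+z)\mu\bigr)z^{i+2n}.
\]
We have $\sum\binom inz^{i+2n}=S$. It follows that $\sum cz^{i+2n}=zS$ and $\sum bz^{i+2n}=(1-z)S$.

By the ballot theorem \cite[Section III.1]{Fel}, $\mu(i,n)$ counts the walks from $0$ with $n$ steps $+1$ and $i-n$ steps $-1$ that are positive after every step. Give these steps the weights $z^3$ and $z$, respectively, so that such a walk has weight $z^{i+2n}$. Cut the walk at its last visit to each height between $0$ and its final height. This writes it uniquely as a sequence of blocks, each consisting of a step $+1$ followed by a Dyck path. The blocks have generating function $\zeta$, so $\sum\mu z^{i+2n}=M$.

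This proves \eqref{eq_A1}. Then \eqref{eq_A2} follows from $(1-z-z^2)S=1-z^2-z^5S$.
\end{proof}

\subsection{The dynamical degree}

Let
\[
p(z)=z^6+2z^5+2z^4+3z^3-z^2-5z+2.
\]
The polynomial in Theorem \ref{thm_quad} is $\lambda^6p(1/\lambda)$.

\begin{lemma} \label{lem_irred}
The polynomial $p$ is irreducible over $\Q$.
\end{lemma}

\begin{proof}
We show that its reduction $z^6+2z^5+2z^4+2z^2+z+2$ is irreducible over $\mathbb F_3$. Its values at $0,1,2$ are $2,1,1$, so it has no linear factor. The monic irreducible quadratics are $z^2+1$, $z^2+z+2$ and $z^2+2z+2$, and the corresponding remainders are $1$, $z+1$ and $1$.

The remaining possibility is a factorization $(z^3+\alpha z^2+\beta z+1)(z^3+\alpha'z^2+\beta'z+2)$. The coefficients of $z^5$ and $z$ give $\alpha'=2-\alpha$ and $\beta'=1+\beta$. The coefficient of $z^3$ then gives $\beta=\alpha$. Now the coefficient of $z^2$ gives $\alpha-\alpha^2=0$, while that of $z^4$ gives $\alpha-\alpha^2=1$, a contradiction.
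\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_quad}]
We apply Theorem \ref{thm_renewal} with $\rho=(1+\sqrt5)/2$. Every initial pattern $W$ is at most $1$ in absolute value on $\Sigma_0$. Since $\rho^2=\rho+1$, induction using \eqref{eq_quad_trop} gives $|W(t)|\leq\rho^{|t|+2}$. This is condition (1). By \eqref{eq_A2}, condition (2) holds and $A(1/2)>1$. As $1/2<1/\rho$, condition (3) holds with some $z_0\in(0,1/2)$. So $\lambda=1/z_0>2$.

Now evaluate all series at $z=z_0$, and put $h=1-z-z^2$ and $s=1-z-z^3$. Both are positive. By \eqref{eq_A1}, the equation $A(z_0)=1$ says that $\eta=1-\zeta$ is given by
\[
\eta=\frac{(1+z)s}{2h}.
\]
On the other hand, \eqref{eq_zeta} says that $z\eta^2+(1-2z)\eta-s=0$. Substituting and multiplying by $4h^2/s$, we get
\[
0=z(1+z)^2s+2(1-2z)(1+z)h-4h^2=-p(z).
\]
Thus $\lambda$ is a root of the stated sextic. That sextic has at most two positive roots, by Descartes' rule of signs. Its values at $0$ and $2$ are $1$ and $-11$, so $\lambda$ is its largest real root. It is primitive, has leading coefficient $2$, and is irreducible by Lemma \ref{lem_irred}. Hence $\lambda$ is not an algebraic integer.
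\end{proof}

\section{Transcendental dynamical degrees} \label{sect_trans}

\subsection{An invertible quad equation}

Equation \eqref{eq_sier} is admissible, and its tropical equation is
\begin{equation} \label{eq_sier_trop}
W(t)=\max\bigl(|W(t-e_1)-W(t-e_2)|,\ -W(t-e_1)-W(t-e_2)-W(t-\one)\bigr).
\end{equation}
When the three inputs are nonnegative, the second entry can be dropped, leaving the rule \eqref{eq_xor}.

\begin{proof}[Proof of Theorem \ref{thm_sier}]
By \eqref{eq_sier_trop}, every initial pattern is nonnegative from level $0$ on. From level $2$ on, it therefore satisfies $W(t)\leq\max(W(t-e_1),W(t-e_2))$. So condition (1) of Theorem \ref{thm_renewal} holds with $\rho=1$.

The origin is an input of \eqref{eq_sier_trop} only at $e_1$, $e_2$ and $\one$. Direct substitution gives $U(e_1)=U(e_2)=1$ and $U(\one)=0$, in agreement with $\chi$. By \eqref{eq_xor} and induction, $U(t)=\chi(t)$ for all $t\neq 0$. Hence $A=\Theta-1$ by \eqref{eq_theta}. Since $a_1=2$, conditions (2) and (3) hold, and $\lambda=1/z_0$, where $\Theta(z_0)=2$. Corollary \ref{cor_mahler} shows that $z_0$ is transcendental.

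Now let $N\geq 2$, and work on $\Z^2/\Z(N,-N)$ as in Remark \ref{rem_periodic}. The same argument shows that the initial patterns are bounded. It also shows that, at positive levels, the basic pattern takes values in $\{0,1\}$ and obeys Pascal's rule modulo $2$. Its value at a site is thus congruent to the sum of $\chi$ over the lifts of that site. So its level sums $a_n^{(N)}$ satisfy
\[
0\leq a_n^{(N)}\leq a_n\quad(n\geq 1),\qquad a_n^{(N)}=a_n\quad(1\leq n<N).
\]
Let $A_N$ be their generating function. By Theorem \ref{thm_renewal}, we have $\lambda_N=1/z_N$, where $A_N(z_N)=1$ and $z_0\leq z_N\leq 1/2$. For each $z\in(z_0,1)$, we have $A_N(z)\to A(z)>1$. Hence $z_N\to z_0$.

Each positive level of the periodic pattern is a vector in $\{0,1\}^N$ that determines the next. So the sequence $a_n^{(N)}$ is eventually periodic, say with period $q$. Then $(1-z^q)(1-A_N(z))$ is an integer polynomial with constant term $1$ that vanishes at $z_N$. Therefore $\lambda_N$ is an algebraic integer.
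\end{proof}

\subsection{Multi-affine equations}

Equation \eqref{eq_sier} fails to be multi-affine because $u_{10}$ and $u_{01}$ each occur in both a numerator and a denominator. A third lattice direction lets us avoid this. We copy the pattern along that direction, and read the numerators and the denominators from different copies.

Let $D\geq 3$, and set
\[
J=\{e_3,\ e_1+e_3,\ e_2+e_3\},\qquad I=E\smallsetminus J,\qquad G=\prod_{e\in I}y_e.
\]
We consider the lattice equation defined by
\begin{equation} \label{eq_general}
F=y_{e_3}+\frac{y_{e_1+e_3}}{y_{e_2}}+\frac{y_{e_2+e_3}}{y_{e_1}}+\frac1G.
\end{equation}
For $D=3$, this is \eqref{eq_cube}. It is admissible because $\one\in I$. To see that it is multi-affine, write $y_0$ for the value at the remaining corner. Since $e_1,e_2\in I$, the polynomial $Q=y_0G-FG$ has degree exactly $1$ in each of the $2^D$ variables. It is irreducible because $FG$ has constant term $1$, and so is coprime to the monomial $G$.

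The tropical equation is $W(t)=\max(TW(t),\,T'W(t))$, where
\begin{align*}
TW(t)&=\max\bigl(W(t-e_3),\ W(t-e_1-e_3)-W(t-e_2),\ W(t-e_2-e_3)-W(t-e_1)\bigr),\\
T'W(t)&=-\sum_{e\in I}W(t-e).
\end{align*}
We identify $\Z^3$ with the span of $e_1,e_2,e_3$. The operator $T$ acts separately on each coset of $\Z^3$. Define $V:\Z^3\to\{0,1\}$ by
\[
V(i,j,k)=\begin{cases}\chi(i,j)&\text{if } k\geq i+j,\\ 0&\text{otherwise.}\end{cases}
\]

\begin{lemma} \label{lem_V}
We have $TV(0)=0$, and $TV(t)=V(t)$ for all $t\neq 0$.
\end{lemma}

\begin{proof}
Let $t=(i,j,k)$. If $(i,j)=(0,0)$, then $TV(t)=V(0,0,k-1)$, which gives the claim. Assume that $(i,j)\neq(0,0)$. If $k<i+j$, then $V$ vanishes at $t-e$ for all $e\in J$, so $TV(t)=0$. If $k\geq i+j$, the last two entries in the maximum are $\pm(\chi(i-1,j)-\chi(i,j-1))$, and the first is $0$ or $\chi(i,j)$. So $TV(t)=\chi(i,j)$ by \eqref{eq_xor}.
\end{proof}

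\begin{lemma} \label{lem_cube_pattern}
The basic pattern of \eqref{eq_general} is given by $U(0)=-1$,
\begin{align*}
U(i,j,k)&=V(i,j,k+1) &&\text{for } (i,j,k)\in\Z^3 \text{ with } (i,j)\neq(0,0),\\
U(e_l+s)&=V(s) &&\text{for } s\in\Z^3 \text{ and } 4\leq l\leq D,
\end{align*}
and $U=0$ elsewhere.
\end{lemma}

\begin{proof}
Let $W$ be the function described. It vanishes outside $\N^D$, so it has the right values at levels at most $0$.

First we claim that $TW(t)=W(t)$ unless $t$ is $0$ or one of $e_4,\ldots,e_D$. Outside $\Z^3$, this follows from Lemma \ref{lem_V}. So let $t=(i,j,k)\in\Z^3$. We may assume that $t\in\N^3$, since otherwise both sides vanish. If $i+j\geq 2$, no input lies on the axis $\Z e_3$, and Lemma \ref{lem_V} applies again. If $i+j=1$, all three entries in $TW(t)$ are at most $1$. One of them equals $1$, namely $-W(0)$ if $k=0$, and $W(t-e_3)$ if $k\geq 1$. If $i=j=0$ and $k\geq 1$, the first entry is at most $0$ and the other two are $0$. This proves the claim.

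For $l\geq 4$, we have $TW(e_l)=0$ and $T'W(e_l)=-W(0)=1$, so the tropical equation holds at $e_l$.

It remains to show that $T'W(t)\leq W(t)$ for all $t\neq 0$. Away from the origin, $W$ takes values in $\{0,1\}$. Hence $T'W(t)\leq 1$ always, and $T'W(t)\leq 0$ unless $t\in I$. So suppose that $t\in I$ and $W(t)=0$. It suffices to find $e\in I$ with $W(t-e)=1$. If $t\in\Z^3$, then $t$ is $e_1+e_2$ or $e_1+e_2+e_3$, and we take $e=e_1$. Otherwise $t_l=1$ for some $l\geq 4$, and we take $e=t-e_l$. This lies in $I$, because $W(e_l+e)=0$, whereas $V=1$ on $J\cup\{0\}$.
\end{proof}

The next statement contains Theorem \ref{thm_cube}.

\begin{thm} \label{thm_cube_body}
Let $D\geq 3$. The dynamical degree of the multi-affine equation \eqref{eq_general} is $1/z_0$, where $z_0$ is the unique solution in $(0,1)$ of
\begin{equation} \label{eq_final}
\bigl(1+(D-3)z^2\bigr)\,\Theta(z^2)=1+z-z^2.
\end{equation}
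This number is transcendental.
\end{thm}

\begin{proof}
We first check condition (1) of Theorem \ref{thm_renewal} with $\rho=1$. The constant function $1$ satisfies the tropical equation, so $U_\infty=1$. Let $r\in\Sigma_0$. We show by induction on the level that $U_r(t)\geq 0$ for $t\neq r$. This holds on $\Sigma_0$, so let $|t|\geq 0$. If $t\neq r+e_3$, then $U_r(t)\geq U_r(t-e_3)\geq 0$. If $t=r+e_3$, the second entry of $TU_r(t)$ is $0$, since both of its inputs lie outside $r+\N^D$. This completes the induction.

For $|t|\geq D$, all inputs at $t$ are therefore nonnegative, and $U_r(t)\leq\max_{e\in J}U_r(t-e)$. Since $U_r$ has only finitely many nonzero values below level $D$, it is bounded. Up to translation there are just $D$ functions $U_r$, so the bound is uniform.

By Lemma \ref{lem_cube_pattern} and \eqref{eq_theta},
\begin{align*}
A(z)&=\sum_{(i,j)\neq(0,0)}\chi(i,j)\frac{z^{2(i+j)-1}}{1-z}+(D-3)\sum_{i,j}\chi(i,j)\frac{z^{2(i+j)+1}}{1-z}\\
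&=\frac{\bigl(1+(D-3)z^2\bigr)\Theta(z^2)-1}{z(1-z)}.
\end{align*}
This series has nonnegative coefficients and $a_1=D-1\geq 2$. So $A(z)=1$, which is equivalent to \eqref{eq_final} on $(0,1)$, has a unique solution $z_0$ there. Theorem \ref{thm_renewal} gives $\lambda=1/z_0$. If $z_0$ were algebraic, then \eqref{eq_final} would make $\Theta(z_0^2)$ algebraic, contradicting Corollary \ref{cor_mahler}.
\end{proof}

\subsection{Degree sequences}

\begin{proof}[Proof of Corollary \ref{cor_rec}]
In each case, the series $H(z)=\sum d_nz^n$ has nonnegative integer coefficients and radius of convergence $1/\lambda$. By Pringsheim's theorem, it is singular at $1/\lambda$.

If $(d_n)$ satisfies a linear recurrence with constant coefficients, then $H$ is rational. By Fatou's lemma on rational series with integer coefficients, it has a denominator in $\Z[z]$ with constant term $1$. Then $\lambda$ is an algebraic integer, which Theorem \ref{thm_quad} excludes for \eqref{eq_quad}.

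If $(d_n)$ satisfies a linear recurrence with polynomial coefficients, then by linear algebra it satisfies one over $\Q$. So $H$ solves a nontrivial linear differential equation with coefficients in $\Q[z]$. Its singularity $1/\lambda$ is a root of the leading coefficient, and hence is algebraic. This is excluded by Theorems \ref{thm_cube} and \ref{thm_sier}.
\end{proof}

Theorems \ref{thm_quad} and \ref{thm_cube} refute Conjecture \ref{conj_viallet} for every $D\geq 2$. They leave open the following weaker form of it.

\begin{question}
Is the dynamical degree of every multi-affine quad equation an algebraic number?
\end{question}

\end{document}
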